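\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\enbrace}[1]{\left\lbrace#1\right\rbrace}
\newcommand{\enpar}[1]{\left(#1\right)}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ft}{\mathcal{F}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Ind}{\mathbbm{1}}

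\begin{document}
\title[Optimal lengths of symmetric block bases]{Optimal lengths of almost symmetric block bases in finite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B07, 46B09, 46B15}

\begin{abstract}
We determine the order of the length of the longest almost symmetric block basis that a sequence of $n$ unit vectors is guaranteed to have, under three hypotheses studied by Gowers in 1989 and 1990 following work of Amir and Milman. Our main result is that under a lower $p$-estimate, $1<p<2$, this order is $n^{2/p-1}$. For $p>3/2$ the known bounds differed by a power of $n$, and for every $p$ our lower bound removes a logarithmic factor. In contrast, we show that the order is $n^{2/p-1}/\log n$ if one only assumes that the Rademacher average of the sequence is at least $n^{1/p}$. We also prove that Gowers's bound $n/\log n$ for bases equivalent to the unit vector basis of $\ell_p^n$ is optimal for all $1\le p<\infty$.
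\end{abstract}
\maketitle

\section{Introduction}\noindent
A recurrent theme in the local theory of Banach spaces is that a sequence of vectors can be made more regular by passing to blocks. Amir and Milman \cite{AM1,AM2} showed by means of concentration of measure that, under mild growth conditions, a sequence of length $n$ has an almost symmetric block basis whose length is a power of $n$. This is a central step in their quantitative version of Krivine's theorem (see also \cite{MS}). Our purpose is to find how long such a block basis can be taken.

We begin by fixing the terminology. All spaces are real, $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. We write $(e_j)_{j=1}^n$ for the unit vector basis of $\RR^n$. Within a probability $\PP$ or an expectation $\EE$, the symbol $\varepsilon=(\varepsilon_j)_j$ stands for independent uniform signs. A sequence $(u_i)_{i=1}^m$ of nonzero vectors in a normed space $\XX$ is \emph{$M$-symmetric} if
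\begin{equation}\label{eq:sym}
\norm{\sum_{i=1}^m \varepsilon_i\, a_{\pi(i)}\, u_i}\le M \norm{\sum_{i=1}^m a_i\, u_i}
\end{equation}
for all $a\in\RR^m$, all signs $\varepsilon_i$, and all permutations $\pi$ of $[m]$. It is \emph{$M$-unconditional} if \eqref{eq:sym} holds when $\pi$ is the identity. Both properties pass to subsequences. A \emph{block basis} of length $m$ of $(x_j)_{j=1}^n$ is a sequence of nonzero vectors
\[
u_i=\sum_{j\in B_i} b_j\, x_j, \quad i\in[m],
\]
where the sets $B_i\subset[n]$ are pairwise disjoint. As is usual in this problem, they are not required to be successive.

The results of Amir and Milman were substantially improved by Gowers, who proved the following two theorems.

\begin{theorem}[\cite{G1}]\label{thm:G1}
Let $1\le p<\infty$, $D\ge 1$, and $M>1$. There is $c>0$ such that, for $n\ge 2$, every basis $D$-equivalent to the unit vector basis of $\ell_p^n$ has an $M$-symmetric block basis of length at least $\lfloor cn/\log n\rfloor$.
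\end{theorem}

\begin{theorem}[\cite{G2}]\label{thm:G2}
Let $M>1$. There is $c>0$ such that, for $1\le p<2$ and $n\ge 2$, every sequence $(x_j)_{j=1}^n$ of unit vectors with
\begin{equation}\label{eq:growth}
\EE\norm{\sum_{j=1}^n \varepsilon_j\, x_j}\ge n^{1/p}
\end{equation}
has an $M$-symmetric block basis of length at least $\lfloor cn^{2/p-1}/\log n\rfloor$.
\end{theorem}

The most natural sufficient condition for \eqref{eq:growth} is a \emph{lower $p$-estimate},
\begin{equation}\label{eq:lower}
\norm{\sum_{j=1}^n a_j\, x_j}\ge \norm{a}_p, \quad a\in\RR^n.
\end{equation}
For $p\le 3/2$, Gowers \cite{G2} constructed normalized sequences satisfying \eqref{eq:lower} with no $2$-symmetric block basis longer than $Cn^{2/p-1}(\log n)^{4/3}$. For $p>3/2$ this only gives the upper bound $Cn^{1/3}(\log n)^{4/3}$ inherited from the case $p=3/2$. Thus, even the exponent was undetermined in this range.

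\begin{question}\label{Q1}
Let $1<p<2$. How long an almost symmetric block basis does a lower $p$-estimate guarantee?
\end{question}

Under the weaker hypothesis \eqref{eq:growth}, the paper \cite{G2} contains a linearly dependent sequence with no $2$-symmetric block basis longer than $2n^{2/p-1}$. As for Theorem~\ref{thm:G1}, an upper bound of order $n\log\log n/\log n$ is obtained in \cite{G1} for $1<p<\infty$. We know of no later improvement of any of these estimates, so two more questions remain.

\begin{question}\label{Q2}
Is the logarithm in Theorem~\ref{thm:G2} necessary?
\end{question}

\begin{question}\label{Q3}
Is $n/\log n$ the right order in Theorem~\ref{thm:G1}?
\end{question}

We answer all three questions. For the first one, both the known lower bound and the known upper bound have to be improved.

\begin{theorem}[Main Theorem]\label{thm:Main}
Let $1<p<2$ and $M>1$. There are constants $c$, $C>0$, depending only on $p$ and $M$, such that the following hold for every $n$.
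\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{main:low} Every sequence of $n$ unit vectors with a lower $p$-estimate has an $M$-symmetric block basis of length at least $\lfloor cn^{2/p-1}\rfloor$.
\item\label{main:up} There is a sequence of $n$ unit vectors with a lower $p$-estimate that has no $M$-symmetric block basis longer than $Cn^{2/p-1}$.
\end{enumerate}
\end{theorem}

Notice that $M$ may be arbitrarily close to $1$ in \ref{main:low} and arbitrarily large in \ref{main:up}. In view of this theorem one might expect a negative answer to Question~\ref{Q2}. The answer is positive, and it is witnessed by distortions of $\ell_1^n$.

\begin{theorem}\label{thm:l1}
Let $M\ge 1$ and $0<\eta<1/2$. There is $C>1$ such that whenever $C\le D\le n^{1/2-\eta}$ there is a norm on $\RR^n$ with
\[
D^{-1}\norm{x}_1\le \norm{x}\le \norm{x}_1, \quad x\in\RR^n,
\]
for which $(e_j)_{j=1}^n$ is normalized and has no $M$-symmetric block basis longer than $Cn/(D^2\log n)$.
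\end{theorem}

Choosing $D=n^{1-1/p}$ and $\eta=1/p-1/2$ shows that Theorem~\ref{thm:G2} is optimal, even for linearly independent sequences.

\begin{corollary}
Let $1<p<2$ and $M\ge 1$. There is $C$ such that for all large $n$ some normalized basis of an $n$-dimensional space satisfies \eqref{eq:growth} and has no $M$-symmetric block basis longer than $Cn^{2/p-1}/\log n$.
\end{corollary}

Question~\ref{Q3} also has a positive answer. In fact, block bases longer than $3n/\log n$ may fail to improve even the unconditionality constant.

\begin{theorem}\label{thm:lp}
Let $1\le p<\infty$ and $1\le M<D\le 2^{1/p}$. For all large $n$ there is a norm on $\RR^n$ with
\[
D^{-1}\norm{x}_p\le \norm{x}\le \norm{x}_p, \quad x\in\RR^n,
\]
for which $(e_j)_{j=1}^n$ has no $M$-unconditional block basis longer than $3n/\log n$.
\end{theorem}

Our examples combine a multiple of an $\ell_q$-norm with a term that is sensitive to signs, defined through random functionals. Random norms of this kind are a classical source of spaces with poor unconditional structure (see \cite{FJ,G1,G2}). The difficulty is that the added term creates symmetric block bases of its own: if it is a plain maximum of functionals, blocks that copy the signs of different functionals behave like the unit vectors of $\ell_\infty^m$. We overcome this by replacing the maximum with a uniformly equivalent norm that admits no long symmetric sequence.

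That norm is built in Section~\ref{s:building}. In Section~\ref{s:upper} we use it to prove Theorem~\ref{thm:Main}\ref{main:up} and Theorem~\ref{thm:l1}. Section~\ref{s:lower} is devoted to Theorem~\ref{thm:Main}\ref{main:low}, and the short Section~\ref{s:lp} to Theorem~\ref{thm:lp}. None of the proofs depends on Theorem~\ref{thm:G1} or Theorem~\ref{thm:G2}.

\section{Building norms with no long symmetric sequences}\label{s:building}\noindent
Given a sequence $(u_i)_{i=1}^m$, a set $A\subset[m]$, and signs $\varepsilon=(\varepsilon_i)_{i\in A}$, we put
\[
\Ind_{\varepsilon,A}=\sum_{i\in A}\varepsilon_i\, u_i, \qquad \Ind_A=\sum_{i\in A} u_i.
\]
The \emph{fundamental function} of the sequence is
\[
\varphi(j)=\max\enbrace{\norm{\Ind_{\varepsilon,A}} \colon \abs{A}=j,\ \varepsilon\in\{-1,1\}^A}, \quad j\in[m].
\]
The next lemma collects the consequences of symmetry that we will need.

\begin{lemma}\label{lem:sym}
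Let $(u_i)_{i=1}^m$ be an $M$-symmetric sequence in $\XX$ with $\max_i\norm{u_i}=1$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{S:1} $\varphi$ is nondecreasing, and $\norm{\Ind_{\varepsilon,A}}\ge\varphi(\abs{A})/M$ for all $A\neq\emptyset$ and all $\varepsilon$. In particular, $\norm{u_i}\ge 1/M$.
\item\label{S:2} $\norm{\sum_i a_i u_i}\ge M^{-2}\norm{a}_\infty$ for all $a\in\RR^m$.
\item\label{S:3} Let $U\colon\XX\to\RR^N$ be a linear map with $\norm{Ux}_\infty\le K\norm{x}$ for all $x$. If a nonempty set $A$ satisfies $\norm{\Ind_{\varepsilon,A}}\le\norm{U\Ind_{\varepsilon,A}}_\infty$ for all $\varepsilon$, then
\[
\varphi(\abs{A})\le 2M^2K^2\log(2N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\notin A$, then $\Ind_{\varepsilon,A}$ is the midpoint of the vectors $\Ind_{\varepsilon,A}\pm u_i$, so $\varphi$ is nondecreasing. The rest of \ref{S:1} is immediate from \eqref{eq:sym}. The vector $a_iu_i$ is the midpoint of $x=\sum_l a_lu_l$ and a change of signs of $x$. Hence $\abs{a_i}\norm{u_i}\le M\norm{x}$, which gives \ref{S:2}.

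To prove \ref{S:3}, set $y_i=Uu_i$ and $j=\abs{A}$. For each $\omega\in[N]$,
\[
\sum_{i\in A}y_i(\omega)^2\le K\sum_{i\in A}\abs{y_i(\omega)}\le K^2\varphi(j).
\]
The usual bound for the maximum of $N$ Rademacher sums yields
\[
\frac{\varphi(j)}{M}\le \EE\norm{\sum_{i\in A}\varepsilon_i\, y_i}_\infty\le \sqrt{2K^2\varphi(j)\log(2N)}.\qedhere
\]
\end{proof}

We will work with iterated $\ell_r$-sums whose exponents decrease rapidly from the outermost sum to the innermost one. Fix integers $T$, $b\ge 2$ and numbers
\[
1<\lambda_1\le\dots\le\lambda_T\le\lambda_{T+1}:=\sqrt{b}.
\]
Put $k=b^T$ and $r_t=\log b/\log\lambda_t$, so that $r_1\ge\dots\ge r_{T+1}=2$. Set $\mu_0=\Lambda_0=1$ and
\[
\mu_t=\lambda_t^T=k^{1/r_t}, \qquad \Lambda_t=\mu_1\cdots\mu_t, \qquad t\in[T].
\]
A \emph{node of depth $t$}, $0\le t\le T$, is an element $v$ of $[k]^t$, and we write $\abs{v}=t$. If $t<T$, its \emph{children} are the nodes $(v,s)$, $s\in[k]$. For $y\colon[k]^T\to\RR$ we define $Z_v(y)=\abs{y(v)}$ if $\abs{v}=T$, and
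\[
Z_v(y)=\enpar{\sum_{s=1}^k Z_{(v,s)}(y)^{r_{t+1}}}^{1/r_{t+1}} \quad\text{if } \abs{v}=t<T.
\]
Each $Z_v$ is a seminorm. The one attached to the root, which we denote by $Z_\emptyset$, is a norm.

\begin{lemma}\label{lem:tree}
Let $0\le t\le T$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{T:1} If $\abs{v}=t<T$, then $Z_v\le\mu_{t+1}\max_s Z_{(v,s)}$.
\item\label{T:2} $\max_{\abs{v}=t}Z_v\le Z_\emptyset\le\Lambda_t\max_{\abs{v}=t}Z_v$. Moreover, $Z_\emptyset(y)=\Lambda_T$ if all the coordinates of $y$ have modulus one.
\item\label{T:3} If $\abs{v}=t$ and $Z_v(z_l)\ge\theta$ for $l\in[b]$, there are signs such that $Z_v(\sum_{l=1}^b\varepsilon_lz_l)\ge\lambda_{t+1}\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts \ref{T:1} and \ref{T:2} follow from the definition. For \ref{T:3} we check that the Clarkson-type inequality
\begin{equation}\label{eq:clarkson}
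\enpar{\frac{Z_v(y+z)^r+Z_v(y-z)^r}{2}}^{1/r}\ge \enpar{Z_v(y)^r+Z_v(z)^r}^{1/r}
\end{equation}
holds if $\abs{v}=t$ and $r\ge r_{t+1}$. The left-hand side is nondecreasing in $r$ and the right-hand side is nonincreasing, so it is enough to consider $r=r_{t+1}$. If $t=T$, this is the parallelogram law. If $t<T$, then by backward induction the children of $v$ satisfy \eqref{eq:clarkson} with exponent $r_{t+1}\ge r_{t+2}$, and we add the $r_{t+1}$-th powers of these inequalities.

Iterating \eqref{eq:clarkson} gives $\EE\, Z_v(\sum_l\varepsilon_lz_l)^{r_{t+1}}\ge b\,\theta^{r_{t+1}}$. Since $b^{1/r_{t+1}}=\lambda_{t+1}$, we obtain \ref{T:3}.
\end{proof}

The point of the next result is that $K$ does not depend on $n$, and that \ref{Z:3} concerns arbitrary sequences rather than block bases.

\begin{proposition}\label{p:Z}
Let $M\ge 1$ and $\delta>0$. There is $K\ge 1$ such that for all large $n$ there are an integer $N$ with $n^5\le N\le n^6$ and a norm $Z$ on $\RR^N$ with the following properties.
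\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{Z:1} $K^{-1}\norm{y}_\infty\le Z(y)\le\norm{y}_\infty$ for all $y\in\RR^N$.
\item\label{Z:2} $Z(y)=1$ for all $y\in\{-1,1\}^N$.
\item\label{Z:3} $(\RR^N,Z)$ contains no $M$-symmetric sequence of length $\lceil n^\delta\rceil$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $T\ge\max\{2,30/\delta\}$ and define recursively
\begin{equation}\label{eq:lambda}
\lambda_t=2M^2(T+1)\,\mu_{t-1}\Lambda_{t-1}, \quad t\in[T].
\end{equation}
These numbers increase, and neither they nor $K:=\Lambda_T$ depend on $n$. Put $b=\lceil n^{5/T^2}\rceil$, $k=b^T$, and $N=k^T$. If $n$ is large, then $\sqrt b\ge\lambda_T$ and $n^5\le N\le n^6$. By Lemma~\ref{lem:tree}\ref{T:2}, the norm $Z=Z_\emptyset/K$ satisfies \ref{Z:1} and \ref{Z:2}.

Since $k^5=N^{5/T}\le n^\delta$, it suffices to rule out the existence of a sequence $(u_i)_{i=1}^m$, $m=k^5$, that is $M$-symmetric for $Z_\emptyset$. Suppose there is one, normalized so that $\max_iZ_\emptyset(u_i)=1$, and let $\varphi$ be its fundamental function with respect to $Z_\emptyset$. We shall prove by induction that
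\begin{equation}\label{eq:claim}
\varphi(b^{t+1})\ge\frac{\lambda_{t+1}}{M\mu_t}, \quad 0\le t\le T.
\end{equation}
Since $Z_\emptyset(u_i)\ge 1/M$, the case $t=0$ follows from Lemma~\ref{lem:tree}\ref{T:3}.

Let $t\in[T]$, assume that \eqref{eq:claim} holds for $t-1$, and put $j=b^t\le k$. By Lemma~\ref{lem:sym}\ref{S:1} and \eqref{eq:lambda}, every $A\subset[m]$ with $\abs{A}=j$ satisfies $Z_\emptyset(\Ind_A)>(T+1)\Lambda_{t-1}$. So, by Lemma~\ref{lem:tree}\ref{T:2},
\begin{equation}\label{eq:everyA}
\max_{\abs{v}=t-1}Z_v(\Ind_A)>T+1 \quad\text{whenever } \abs{A}=j.
\end{equation}
Say that $B\subset[m]$ is \emph{$v$-heavy} if $\abs{B}\le j$ and $Z_v(\Ind_B)\ge 1$. We claim that some node $v$ of depth $t-1$ has $bk$ pairwise disjoint heavy sets.

Suppose not. For each $v$ of depth $t-1$, let $W_v$ be the union of a maximal family of pairwise disjoint $v$-heavy sets. Then $\abs{W_v}\le bkj\le k^3$. If $\abs{A}=j$, maximality shows that $A\setminus W_v$ is not $v$-heavy, whence
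\[
Z_v(\Ind_A)<1+\abs{A\cap W_v}.
\]
If $A$ is chosen uniformly among the subsets of $[m]$ of cardinality $j$, then
\[
\PP\enpar{\abs{A\cap W_v}\ge T}\le\enpar{\frac{\abs{W_v}\,j}{m}}^T\le k^{-T}.
\]
There are only $k^{t-1}<k^T$ nodes of depth $t-1$. Hence some $A$ meets every $W_v$ in fewer than $T$ points. This contradicts \eqref{eq:everyA} and proves the claim.

By Lemma~\ref{lem:tree}\ref{T:1}, for each of the $bk$ heavy sets $B$ there is a child $w$ of $v$ with $Z_w(\Ind_B)\ge 1/\mu_t$. The same child serves for $b$ of these sets. Lemma~\ref{lem:tree}\ref{T:3} now provides a signed sum of at most $bj$ distinct vectors $u_i$ whose $Z_w$-seminorm is at least $\lambda_{t+1}/\mu_t$. As $Z_w\le Z_\emptyset$ and $\varphi$ is nondecreasing, \eqref{eq:claim} holds for $t$.

Finally, combine the case $t=T$ of \eqref{eq:claim} with Lemma~\ref{lem:sym}\ref{S:3}, applied to $K$ times the identity map. We get
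\[
\frac{\sqrt b}{M\mu_T}\le\varphi(m)\le 2M^2K^2\log\enpar{2b^{T^2}},
\]
which is false for $n$ large.
\end{proof}

\section{Upper estimates for the length of symmetric block bases}\label{s:upper}\noindent
We first choose a small family of sign vectors that imitates the whole cube $\{-1,1\}^n$. The method is the sampling argument of Vapnik and Chervonenkis \cite{VC}.

\begin{lemma}\label{lem:sample}
For $n$ large and $N\ge n^5$ there are $f_1,\dots,f_N\in\{-1,1\}^n$ with the following property. If $\beta\ge 2/n$, and $u_i\in\RR^n$ and $\theta_i\in\RR$ satisfy
\[
\PP\enpar{\langle\varepsilon,u_i\rangle\ge\theta_i}\ge\beta, \quad i\in[m],
\]
then there is $\omega\in[N]$ such that $\langle f_\omega,u_i\rangle\ge\theta_i$ for at least $\beta m/2$ indices $i$.
\end{lemma}

\begin{proof}
The half-spaces of $\RR^n$ have VC-dimension $n+1$. By the Sauer--Shelah lemma \cite{Sauer}, they cut at most $(2^n+1)^{n+1}\le 2^{(n+1)^2}$ different subsets out of $\{-1,1\}^n$. Choose the vectors $f_\omega$ independently and uniformly. By Hoeffding's inequality \cite{Hoeffding}, the proportion of indices $\omega$ for which $f_\omega$ lies in a given subset falls more than $1/n$ below the measure of that subset with probability at most $\exp(-2N/n^2)\le\exp(-2n^3)$. So, for $n$ large, there is a choice for which this happens for none of the above subsets. Then each inequality $\langle f_\omega,u_i\rangle\ge\theta_i$ holds for at least $\beta N/2$ indices $\omega$, and double counting finishes the proof.
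\end{proof}

The splitting used in the next lemma comes from Montgomery-Smith's lower estimate for the tails of Rademacher sums \cite{Mont}.

\begin{lemma}\label{lem:tail}
Let $1\le q\le 2$, $H\ge 1$, and let $s$ be a positive integer. If $u\in\RR^n$ has at most $H$ nonzero coordinates, then
\[
\PP\enpar{\langle\varepsilon,u\rangle\ge\frac12\ceil{H/s}^{1/2-1/q}\norm{u}_q}\ge 11^{-s}.
\]
\end{lemma}

\begin{proof}
For any $z\in\RR^n$ we have $\EE\langle\varepsilon,z\rangle^4\le 3\norm{z}_2^4$. The Paley--Zygmund inequality and symmetry give
\[
\PP\enpar{\langle\varepsilon,z\rangle\ge\norm{z}_2/2}\ge\frac{3}{32}>\frac1{11}.
\]
Write $u=z_1+\dots+z_s$, where the vectors $z_l$ are disjointly supported and have at most $\ceil{H/s}$ nonzero coordinates each. By independence, with probability at least $11^{-s}$ we have
\[
\langle\varepsilon,u\rangle\ge\frac12\sum_{l=1}^s\norm{z_l}_2\ge\frac12\ceil{H/s}^{1/2-1/q}\sum_{l=1}^s\norm{z_l}_q.
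\]
The last sum is at least $\norm{u}_q$.
\end{proof}

We are ready to define our spaces. Fix $M\ge 1$ and $\delta>0$. For $n$ large, let $K$, $N$ and $Z$ be given by Proposition~\ref{p:Z}, and let $(f_\omega)_{\omega=1}^N$ be given by Lemma~\ref{lem:sample}. Put $Ux=(\langle f_\omega,x\rangle)_{\omega=1}^N$. For $1\le q\le 2$ and $0<\gamma\le 1$, let $\XX_{q,\gamma}$ be $\RR^n$ endowed with the norm
\[
\norm{x}=\max\enbrace{\gamma\norm{x}_q,\ Z(Ux)}.
\]
Parts \ref{Z:1} and \ref{Z:2} of Proposition~\ref{p:Z} give
\begin{equation}\label{eq:basic}
\norm{e_j}=1, \qquad \gamma\norm{x}_q\le\norm{x}\le\norm{x}_1, \qquad \norm{Ux}_\infty\le K\norm{x}.
\end{equation}

\begin{proposition}\label{p:core}
Suppose that $n$ is large enough in terms of $M$ and $\delta$. Let $m$ and $s$ be positive integers, and put $J=11^{-s}m/2$. If $J\ge n^{2\delta}$ and
\begin{equation}\label{eq:hyp}
J^{1-1/q}\ceil{\frac{n}{2ms}}^{1/2-1/q}>2KM\gamma,
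\end{equation}
then the unit vector basis of $\XX_{q,\gamma}$ has no $M$-symmetric block basis of length $4m$.
\end{proposition}

\begin{proof}
Suppose there is such a block basis. Then $4m\le n$, and since $J\ge 1$ we have $11^{-s}\ge 2/n$. At least $2m$ of the blocks have at most $H:=n/(2m)$ nonzero coordinates. Keep $2m$ of these, and arrange them as $(u_i)_{i=1}^{2m}$ so that $\norm{u_i}_q$ is nondecreasing. We may assume that $\max_i\norm{u_i}=1$. Let $\varphi$ be the fundamental function of this sequence, and put
\[
\alpha=\gamma\norm{u_m}_q>0, \qquad j=\ceil{J}\le m.
\]

The last $m$ vectors provide a lower bound for $\varphi(j)$. By Lemmas~\ref{lem:sample} and \ref{lem:tail}, there are $\omega\in[N]$ and $A\subset\{m+1,\dots,2m\}$ with $\abs{A}=j$ such that
\[
\langle f_\omega,u_i\rangle\ge\frac{\alpha}{2\gamma}\ceil{H/s}^{1/2-1/q}, \quad i\in A.
\]
Hence, by \eqref{eq:basic} and \eqref{eq:hyp},
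\begin{equation}\label{eq:big}
\varphi(j)\ge\frac{\langle f_\omega,\Ind_A\rangle}{K}\ge\frac{j\alpha}{2K\gamma}\ceil{H/s}^{1/2-1/q}>Mj^{1/q}\alpha.
\end{equation}

Symmetry transfers this bound to the first $j$ vectors. Indeed, since they are disjointly supported, for every choice of signs
\[
\norm{\Ind_{\varepsilon,[j]}}\ge\frac{\varphi(j)}{M}>j^{1/q}\alpha\ge\gamma\norm{\Ind_{\varepsilon,[j]}}_q.
\]
Consequently, $\norm{\Ind_{\varepsilon,[j]}}=Z(U\Ind_{\varepsilon,[j]})\le\norm{U\Ind_{\varepsilon,[j]}}_\infty$. Lemma~\ref{lem:sym}\ref{S:3} and \eqref{eq:big} then yield
\[
\alpha\le 2MK^2\log(2N)\, j^{-1/q}.
\]

Put $d=\lceil n^\delta\rceil$. For $n$ large we have $d/j\le 2n^{-\delta}\le 1$ and
\[
d^{1/q}\alpha\le 2MK^2\log(2n^6)\,(2n^{-\delta})^{1/2}<M^{-2}.
\]
By Lemma~\ref{lem:sym}\ref{S:2}, every nonzero $a\in\RR^d$ satisfies
\[
\gamma\norm{\sum_{i=1}^da_iu_i}_q\le d^{1/q}\alpha\norm{a}_\infty<\norm{\sum_{i=1}^da_iu_i}.
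\]
Therefore $\norm{x}=Z(Ux)$ for all $x$ in the span of $(u_i)_{i=1}^d$. This means that $(Uu_i)_{i=1}^d$ is $M$-symmetric in $(\RR^N,Z)$, which contradicts Proposition~\ref{p:Z}\ref{Z:3}.
\end{proof}

The two upper estimates correspond to two choices of the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:Main}\ref{main:up}]
Take $\delta=1/p-1/2$. By \eqref{eq:basic}, the unit vector basis of $\XX_{p,1}$ is normalized and has a lower $p$-estimate. Put
\[
s=1, \qquad L=(45KM)^2, \qquad m=\lceil Ln^{2/p-1}\rceil.
\]
For $n$ large we have $4m\le n$, so $\ceil{n/(2m)}\le n/m$. Also, $J=m/22\ge n^{2\delta}$. The left-hand side of \eqref{eq:hyp} is at least
\[
\frac{1}{22}\,m^{1-1/p}\enpar{\frac nm}^{1/2-1/p}=\frac{m^{1/2}n^{1/2-1/p}}{22}\ge\frac{\sqrt L}{22}>2KM.
\]
By Proposition~\ref{p:core}, there is no $M$-symmetric block basis of length $4m\le 8Ln^{2/p-1}$. For the finitely many remaining values of $n$, take the unit vector basis of $\ell_p^n$ and enlarge the constant.
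\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Take $\delta=\eta/2$. Since $C\le D\le\sqrt n$, by choosing $C$ large we can assume that $n$ is large and that $D\ge 3KM$. By \eqref{eq:basic}, the norm of $\XX_{1,1/D}$ satisfies the required inequalities and the basis is normalized. Put
\[
s=\ceil{\frac{\eta\log n}{5}}, \qquad L=\frac{20K^2M^2}{\eta}, \qquad m=\ceil{\frac{Ln}{D^2\log n}}.
\]
Then $11^s\le 11n^{\eta/2}$ and $m\ge n^{2\eta}/\log n$. So $J\ge n^\eta=n^{2\delta}$ for $n$ large. Moreover,
\[
\ceil{\frac{n}{2ms}}\le 1+\frac{5D^2}{2L\eta}\le\enpar{\frac19+\frac18}\frac{D^2}{K^2M^2}<\frac{D^2}{4K^2M^2},
\]
which is \eqref{eq:hyp} for $q=1$ and $\gamma=1/D$. Thus there is no $M$-symmetric block basis of length $4m$, and $4m\le 8Ln/(D^2\log n)$ for $n$ large.
\end{proof}

\begin{remark}
Our upper estimates persist, up to a factor of $2$, if changes of signs are dropped from the definition of symmetry. Indeed, if a block basis $(u_i)_{i=1}^{2m}$ satisfies \eqref{eq:sym} whenever all the signs are $1$, then $(u_{2i-1}-u_{2i})_{i=1}^m$ is an $M$-symmetric block basis.
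\end{remark}

\section{Symmetric block bases of sequences with a lower $p$-estimate}\label{s:lower}\noindent
As in \cite{AM1,AM2,G1,G2}, we choose the blocks at random and apply a martingale inequality to the vectors of a net. To avoid the logarithmic loss we reveal the coefficients in decreasing order of magnitude, and we count the increments of the resulting martingales instead of the vectors of the net.

We will use Freedman's inequality \cite{Freedman}: if a finite martingale difference sequence is bounded by $B$ and the sum of its conditional variances is at most $V$, then the modulus of its sum exceeds $\xi>0$ with probability at most $2\exp(-\xi^2/(2V+2B\xi))$. In particular, for $G>0$, it exceeds
\begin{equation}\label{eq:freedman}
\sqrt{2VG}+2BG
\end{equation}
with probability at most $2e^{-G}$.

Throughout this section $1<p<2$, and $(x_j)_{j=1}^n$ is a sequence of unit vectors that satisfies \eqref{eq:lower}. Let $m$ be an integer with
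\begin{equation}\label{eq:range}
n^{1/p-1/2}\le m\le n/2,
\end{equation}
and put $h=n/(2m)\ge 1$. Let $\tau_1,\dots,\tau_n$ be independent, uniformly distributed on $[2m]$, and independent of the signs $\varepsilon_j$. Our blocks are
\[
u_i=\sum_{j\colon\tau_j=i}\varepsilon_j\, x_j, \quad i\in[m].
\]
We extend each $a\in\RR^m$ by zero to $[2m]$ and set
\[
S(a)=\norm{\sum_{i=1}^ma_i\,u_i}=\norm{\sum_{j=1}^n\varepsilon_j\,a_{\tau_j}\,x_j}, \qquad \Phi(a)=\EE\, S(a).
\]

\begin{lemma}\label{lem:Phi}
$\Phi$ is a norm on $\RR^m$ that is invariant under permutations and changes of signs, and $\Phi(a)\ge h^{1/p}\norm{a}_p/16$ for all $a\in\RR^m$.
\end{lemma}

\begin{proof}
Only the inequality requires a proof. The number $n_i$ of indices $j$ with $\tau_j=i$ has mean $h$ and second moment at most $h^2+h\le 2h^2$. By the Paley--Zygmund inequality, $\PP(n_i\ge h/2)\ge 1/8$, so $\EE\, n_i^{1/p}\ge h^{1/p}/16$. By \eqref{eq:lower} and Jensen's inequality,
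\[
\Phi(a)\ge\EE\norm{\big(a_i\,n_i^{1/p}\big)_{i=1}^m}_p\ge\norm{\big(a_i\,\EE\, n_i^{1/p}\big)_{i=1}^m}_p\ge\frac{h^{1/p}}{16}\norm{a}_p.\qedhere
\]
\end{proof}

Fix $0<\eta<1/3$, put $\rho=1+\eta$, and let $R$ be the least integer with $\rho^R\ge n$. Let $\Nt$ consist of all $a\in\RR^m$ with $\norm{a}_p\le 1$ whose nonzero coordinates have the form $\pm\rho^{-t}$, where $t\in\{0,\dots,R\}$.

\begin{proposition}\label{p:net}
There is $C_0\ge 1$, depending only on $p$ and $\eta$, such that with probability at least $1/2$,
\[
\abs{S(a)-\Phi(a)}\le C_0\sqrt h\, m^{1-1/p} \quad\text{for all } a\in\Nt.
\]
\end{proposition}

\begin{proof}
Given $a\in\Nt$ and $0\le t\le R$, let $\nu_t$ be the number of coordinates of $a$ of modulus $\rho^{-t}$. Then
\[
\nu_t\le\kappa_t:=\min\{m,\rho^{tp}\}.
\]
The coefficients $c_j=\varepsilon_ja_{\tau_j}$, $j\in[n]$, are independent, and each of them takes each of the values $\pm\rho^{-t}$ with probability $\nu_t/(4m)$. Let $\Ft_t$ be the $\sigma$-algebra generated by the truncated variables
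\[
c_j\,\chi_{\{\abs{c_j}\ge\rho^{-t}\}}, \quad j\in[n],
\]
and let $\Ft_{-1}$ be trivial. Since $S(a)$ is $\Ft_R$-measurable,
\begin{equation}\label{eq:mart}
S(a)-\Phi(a)=\sum_{t=0}^Rd_t(a), \qquad d_t(a):=\EE(S(a)\mid\Ft_t)-\EE(S(a)\mid\Ft_{t-1}).
\end{equation}

\emph{Step 1: the tail of one increment.} We claim that if $G\ge\kappa_t$, then
\begin{equation}\label{eq:incr}
\PP\enpar{\abs{d_t(a)}>8\sqrt h\,\rho^{-t}G}\le 2e^{-G}.
\end{equation}
Condition on $\Ft_{t-1}$. This determines the set $I=\{j\colon\abs{c_j}\le\rho^{-t}\}$ and the coefficients outside $I$. The variables
\[
\xi_j=c_j\,\chi_{\{\abs{c_j}=\rho^{-t}\}}, \quad j\in I,
\]
are conditionally independent. Since $\PP(c_j=0)\ge 1/2$, each of them is nonzero with conditional probability at most $\nu_t/m$.

We have $\EE(S(a)\mid\Ft_t)=\Psi((\xi_j)_{j\in I})$, where $\Psi$ is computed as follows. Give $x_j$, $j\in I$, the coefficient $\xi_j$ if $\xi_j\neq 0$, and an independent coefficient with the law of $c_j$ conditioned on $\abs{c_j}<\rho^{-t}$ if $\xi_j=0$. Then take the expectation of the norm of the whole sum. All the coefficients with index in $I$ have modulus at most $\rho^{-t}$. Hence, changing one argument of $\Psi$ changes its value by at most $B:=2\rho^{-t}$.

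Now reveal the variables $\xi_j$ one at a time. Given the previous ones, the corresponding martingale difference is $\psi(\xi_j)-\EE\,\psi(\xi_j)$ for a function $\psi$ whose oscillation is at most $B$. So it is bounded by $B$, and its conditional variance is at most
\[
\EE\enpar{\psi(\xi_j)-\psi(0)}^2\le B^2\nu_t/m.
\]
These differences add up to $d_t(a)$, and their conditional variances add up to at most $V:=8\rho^{-2t}h\nu_t$. Since $\nu_t\le G$ and $h\ge 1$, the number in \eqref{eq:freedman} is at most $8\sqrt h\,\rho^{-t}G$. This proves \eqref{eq:incr}.

\emph{Step 2: the number of increments.} The truncated variables of levels $t$ and $t-1$ depend on $a$ only through the positions and the values of its coordinates of modulus at least $\rho^{-t}$. The two conditional expectations in \eqref{eq:mart} are functions of these variables, and those functions are determined by the law of $c_j$, that is, by $(\nu_0,\dots,\nu_R)$. Thus the random variable $d_t(a)$ does not depend on the positions or the signs of the smaller coordinates of $a$.

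For $1\le\kappa\le m$, there are at most $(2em/\kappa)^\kappa$ ways of choosing a subset of $[m]$ of cardinality at most $\kappa$ together with signs on it. Hence, if we put
\[
g_t=\kappa_t\log(2em/\kappa_t),
\]
the set $\{d_t(a)\colon a\in\Nt\}$ consists of at most $(m+1)^{R+1}\exp(g_0+\dots+g_t)$ random variables. Apply \eqref{eq:incr} to each of them with
\[
G=G_t:=g_0+\dots+g_t+(R+1)\log(m+1)+\log(4R+4)\ge\kappa_t.
\]
The probability that some increment of level $t$ exceeds its bound is at most $1/(2R+2)$. Therefore, with probability at least $1/2$,
\begin{equation}\label{eq:sum}
\abs{S(a)-\Phi(a)}\le 8\sqrt h\sum_{t=0}^R\rho^{-t}G_t \quad\text{for all } a\in\Nt.
\end{equation}

\emph{Step 3: summation.} Let $C_1$, $C_2$, $C_3$ denote constants that depend only on $p$ and $\eta$. Put $\theta_t=\rho^tm^{-1/p}$. Then
\[
\rho^{-t}g_t=m^{1-1/p}\cdot
\begin{cases}
\theta_t^{\,p-1}\log(2e\,\theta_t^{-p}) & \text{if } \theta_t\le 1,\\
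\theta_t^{-1}\log(2e) & \text{if } \theta_t>1.
\end{cases}
\]
As $(\theta_t)_t$ is a geometric progression of ratio $\rho$ and $p>1$, we obtain $\sum_t\rho^{-t}g_t\le C_1m^{1-1/p}$. Changing the order of summation and using that $R$ is of order $\log n$,
\[
\sum_{t=0}^R\rho^{-t}G_t\le\frac{\rho}{\rho-1}\enpar{C_1m^{1-1/p}+C_2\log^2n}\le C_3\,m^{1-1/p},
\]
where the last inequality comes from \eqref{eq:range}. Together with \eqref{eq:sum}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}\ref{main:low}]
Choose $\eta$ so that $(1+3\eta)/(1-3\eta)\le M$, and put
\[
c=\frac12\enpar{\frac{\eta}{64C_0}}^2, \qquad m=\lfloor cn^{2/p-1}\rfloor.
\]
For $n$ large, $m$ satisfies \eqref{eq:range}. Fix blocks for which the conclusion of Proposition~\ref{p:net} holds, and write $\Delta=C_0\sqrt h\,m^{1-1/p}\ge 1$. The choice of $c$ gives
\begin{equation}\label{eq:Delta}
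\frac{\Delta}{h^{1/p}}=C_0\,m^{1/2}\enpar{\frac n2}^{1/2-1/p}\le C_0\sqrt{2c}=\frac{\eta}{64}.
\end{equation}

Let $\norm{a}_p=1$. Replace by zero the coordinates of $a$ of modulus less than $\rho^{-R}$, and round the moduli of the others down to powers of $\rho$. This produces a decomposition $a=b+b'+b''$ with
\[
b\in\Nt, \qquad \abs{b}\le\abs{a}, \qquad \abs{b'}\le\eta\abs{b}, \qquad \norm{b''}_\infty\le 1/n.
\]
By Lemma~\ref{lem:Phi}, $\Phi(b)\le\Phi(a)$ and $\Phi(b')\le\eta\Phi(a)$. The vector $b'/\eta$ is a convex combination of changes of signs of $b$, all of which belong to $\Nt$. So $S(b')\le\eta(\Phi(a)+\Delta)$. Finally, $S(b'')\le 1$ and $\Phi(b'')\le 1$ by the triangle inequality. Adding up and using \eqref{eq:Delta} and Lemma~\ref{lem:Phi},
\begin{align*}
\abs{S(a)-\Phi(a)}&\le\abs{S(b)-\Phi(b)}+S(b')+\Phi(b')+2\\
&\le 2\eta\,\Phi(a)+4\Delta\le 3\eta\,\Phi(a).
\end{align*}
By homogeneity, $(1-3\eta)\Phi\le S\le(1+3\eta)\Phi$ on $\RR^m$. Hence the blocks $u_i$ are nonzero and form an $M$-symmetric sequence. Decreasing $c$ takes care of the remaining values of $n$.
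\end{proof}

\section{Remarks on bases equivalent to the unit vector basis of $\ell_p^n$}\label{s:lp}\noindent
For $p=1$, Theorem~\ref{thm:l1} with a fixed $D$ already answers Question~\ref{Q3}, and it does so for arbitrarily large $M$. It also shows that the restriction $p>1$ in Step 3 above is not an artifact of the proof. To cover all values of $p$ we only need Lemma~\ref{lem:sample}. Below, products of vectors and positive parts are taken coordinatewise.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $(f_\omega)_{\omega=1}^N$ be given by Lemma~\ref{lem:sample} with $N=n^5$, and define
\[
\norm{x}=\max\enbrace{D^{-1}\norm{x}_p,\ \max_{\omega\in[N],\ \sigma=\pm1}\norm{(\sigma f_\omega x)^+}_p}.
\]
The map $x\mapsto\norm{x^+}_p$ is sublinear, so this is a norm, and it satisfies the required inequalities. Put $m=\ceil{2n/\log_2n}$. For $n$ large, $2m\le 3n/\log n$.

Suppose that there is an $M$-unconditional block basis of length $2m$. Rescaling the blocks one by one does not affect unconditionality, so we may assume that they are unit vectors of $\ell_p^n$. At least $m$ of them, say $(u_i)_{i=1}^m$, have at most $n/m\le\frac12\log_2n$ nonzero coordinates. For these,
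\[
\PP\enpar{\langle\varepsilon,u_i\rangle\ge\norm{u_i}_1}\ge n^{-1/2}.
\]
By Lemma~\ref{lem:sample}, there are $\omega_0\in[N]$ and $A\subset[m]$ with $j:=\abs{A}\ge\sqrt n/\log_2n$ such that $f_{\omega_0}u_i\ge 0$ for all $i\in A$. Therefore $\norm{\Ind_A}=j^{1/p}$.

Since $M^p<2$, we can pick $\kappa>0$ with $1/2+\kappa<M^{-p}$. For fixed $\omega$ and $\sigma$, and for random signs $(\varepsilon_i)_{i\in A}$,
\[
\norm{(\sigma f_\omega\Ind_{\varepsilon,A})^+}_p^p=\sum_{i\in A}\norm{(\varepsilon_i\,\sigma f_\omega u_i)^+}_p^p
\]
is a sum of $j$ independent variables with values in $[0,1]$ and mean $1/2$. By Hoeffding's inequality, it exceeds $(1/2+\kappa)j$ with probability at most $\exp(-2\kappa^2j)$. This is less than $1/(2N)$ for $n$ large. Consequently, there are signs such that
\[
\norm{\Ind_{\varepsilon,A}}\le\max\enbrace{D^{-1},(1/2+\kappa)^{1/p}}j^{1/p}<\frac{\norm{\Ind_A}}{M},
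\]
a contradiction.
\end{proof}

All our examples rely on cancellation between signs. We close by asking what happens when this is not available.

\begin{question}
Is $n/\log n$ still the right order in Theorem~\ref{thm:G1} for $p=1$ if the given basis is assumed to be $1$-unconditional?
\end{question}

\end{document}
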